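\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\EE{\mathbb E}
\newcommand\FF{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Approximate Nash equilibria with a major player]{A Short Proof of the Approximate Nash Property for Mean Field Games with Major and Minor Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carmona and Zhu that a solution of their limiting forward-backward system provides an $O(N^{-1/(d+4)})$-Nash equilibrium for the game with one major and $N$ minor players. We observe that the convexity hypothesis of the theorem forces the drifts to be affine in the states and in the mean of the population. A deviation of the major player then merely translates the population, and one superposition formula describes the finite game under all controls. This removes the need for conditional propagation of chaos, for the well-posedness theory of conditional McKean-Vlasov equations, and for their maximum principle. The conclusion is also stronger: the major player may deviate to any square integrable control, even one which observes all the noises.
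\end{abstract}

\maketitle

\section{Introduction}
\label{se:introduction}

Mean field games, introduced by Lasry and Lions \cite{LasryLions} and by Huang, Malham\'e and Caines \cite{HMC}, replace a game among many small players by a limiting problem. The replacement is justified by showing that the limiting strategies are almost in equilibrium in the finite game. Huang \cite{Huang} added to linear quadratic models a major player whose influence survives in the limit, and Nourian and Caines \cite{NourianCaines} treated nonlinear models. Carmona and Zhu \cite{CarmonaZhu} proposed a limiting problem in which the major player accounts for its own effect on the population. Their central result, Theorem 4.1, says that this problem yields open loop $O(N^{-1/(d+4)})$-Nash equilibria. Later approximation theorems concern other formulations. For instance, in \cite{HuangTang} the major player takes the measure flow as given and the interactions are scalar, while \cite{CCP} deals with closed loop equilibria.

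We know of no simpler proof of the theorem than the original one, and ours departs from it in three ways. First, \cite{CarmonaZhu} develops a theory of conditional McKean-Vlasov equations and of their propagation of chaos. It is applied at the equilibrium, and again to a doubled system for each deviation of the major player. We show that the hypotheses make the drifts affine, so that all deviations are described by linear ordinary differential equations. Second, optimality in the limit is obtained in \cite{CarmonaZhu} from a maximum principle for conditional McKean-Vlasov dynamics. Here the major player only controls a vector in $\RR^{d_0+d}$, and one tangent inequality serves both types of players. Third, the original proof needs moments of order $d+5$ of every deviated state. We estimate a single empirical measure, which does not depend upon the deviation, and the moment it requires comes from a pathwise bound. The proof consists of Sections \ref{se:limit}, \ref{se:approximate} and \ref{se:sampling}, and uses only textbook facts.

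Several ingredients are borrowed. Comparison with independent copies is the classical coupling of \cite{Sznitman}, used for games in \cite{HMC,CD1,CarmonaZhu}. In linear quadratic models it is standard to reduce the major player's state to its own position and the population mean \cite{Huang,CarmonaZhu,CarmonaWang}, and Firoozi, Jaimungal and Caines \cite{FJC} follow the perturbation of a control through such a system. Affine dynamics are commonly \emph{assumed} in applications of the maximum principle, as in \cite{CD1,CD2}. Our point is that in \cite{CarmonaZhu} they are a \emph{consequence} of the hypotheses, so the linear mechanism proves the general theorem, with costs depending upon the whole measure. That a continuous law invariant linear functional depends only upon the mean is well known \cite{BKMS}. The verification argument goes back to Mangasarian \cite{Mangasarian}. The sampling rate is due to Horowitz and Karandikar \cite{HK}, and we reprove it by a one-scale version of the partition method of \cite{BoissardLeGouic,FournierGuillin}.

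We now describe the game. Let $(W^i)_{i\ge0}$ be independent Wiener processes. Let $\FF^0=(\cF^0_t)$ and $\FF=(\cF_t)$ be the augmented filtrations of $W^0$ and of $(W^0,\dots,W^N)$. A \emph{control} is an $\FF$-progressive process in $L^2(dt\otimes\PP)$, with values in a convex set $U_0\subset\RR^{k_0}$ for the major player $0$, and in a convex set $U\subset\RR^k$ for the minor players $1,\dots,N$. Under a profile of controls $u=(u^0,\dots,u^N)$, the states $X^{0,N}_t\in\RR^{d_0}$ and $X^{i,N}_t\in\RR^d$ solve
\begin{equation}\label{fo:finite}
\begin{cases}
dX^{0,N}_t=b_0(t,X^{0,N}_t,\mu^N_t,u^0_t)dt+\sigma_0dW^0_t,\\
dX^{i,N}_t=b(t,X^{i,N}_t,\mu^N_t,X^{0,N}_t,u^i_t)dt+\sigma dW^i_t,\quad 1\le i\le N,
\end{cases}
\end{equation}
where $\mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^{i,N}_t}$. The initial states are deterministic, and the same for all minor players. The costs are
\begin{align*}
J^{0,N}(u)&=\EE\Big[\int_0^Tf_0(t,X^{0,N}_t,\mu^N_t,u^0_t)dt+g_0(X^{0,N}_T,\mu^N_T)\Big],\\
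J^{i,N}(u)&=\EE\Big[\int_0^Tf(t,X^{i,N}_t,\mu^N_t,X^{0,N}_t,u^i_t)dt+g(X^{i,N}_T,\mu^N_T,X^{0,N}_T)\Big].
\end{align*}

Section \ref{se:prelim} recalls the hypotheses. Section \ref{se:limit} identifies the drifts and solves the limiting control problems, and Section \ref{se:approximate} proves the theorem. An example in Section \ref{se:example} shows that a hypothesis left implicit in \cite{CarmonaZhu} cannot be dropped. The sampling estimate does not involve the game and is proved separately in Section \ref{se:sampling}. An appendix, not needed for the theorem, treats the approximation step without convexity.

\section{Preliminaries}
\label{se:prelim}

\subsection{Notation and assumptions}
For $\mu\in\mathcal P_2(\RR^d)$, we write $\bar\mu$ for its mean, $\mu\oplus y$ for its translate by $y\in\RR^d$, and $M_2(\mu)=(\int|x|^2d\mu)^{1/2}$. If $z$ lists the arguments of a coefficient other than time, $|z|$ is the sum of their norms and $\dist(z,z')$ the sum of their distances, with $M_2$ and the Wasserstein distance $W_2$ used for the measure. We denote the norm of $L^2(\PP)$ by $\|\cdot\|$ and transposition by $\dagger$.

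As in \cite{CarmonaZhu}, differentiability and convexity in $\mu$ are those of \cite[Section 3]{CD2}. They refer to the \emph{lift}, obtained by substituting $\mu=\cL(\chi)$ with $\chi$ in the $L^2$ space of an atomless probability space. In particular, for a function $\psi$ of the measure, the gradient of $y\mapsto\psi(\mu\oplus y)$ at $0$ is $\int\partial_\mu\psi(\mu)\,d\mu$. The Hamiltonians are
\begin{align*}
H_0(t,x_0,x,\mu,p_0,p,u_0,u)&=\langle p_0,b_0(t,x_0,\mu,u_0)\rangle+\langle p,b(t,x,\mu,x_0,u)\rangle\\
&\qquad+f_0(t,x_0,\mu,u_0),\\
H(t,x_0,x,\mu,y,u)&=\langle y,b(t,x,\mu,x_0,u)\rangle+f(t,x,\mu,x_0,u).
\end{align*}
We keep the labels of the 2014 preprint of \cite{CarmonaZhu}, to which all our comments refer.

\smallskip
\noindent(\textbf{A1}) $b_0$ and $b$ are Lipschitz in $z$, uniformly in $t$.

\noindent(\textbf{A2}) For fixed $z$, $b_0$ and $b$ are square integrable in $t$.

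\noindent(\textbf{A3}) Each $\psi\in\{f_0,g_0,f,g\}$ is integrable in $t$ for fixed $z$, and
$$|\psi(t,z)-\psi(t,z')|\le c\,(1+|z|+|z'|)\dist(z,z').$$

\noindent(\textbf{A4}) The coefficients are differentiable in $(x_0,x,\mu)$.

\noindent(\textbf{A5}) $\sigma_0$ and $\sigma$ are constant matrices.

\noindent(\textbf{M0}) $H_0$ has a unique minimizer $\hat u^0(t,x_0,\mu,p_0)$ in $u_0\in U_0$.

\noindent(\textbf{M}) $H$ has a unique minimizer $\hat u(t,x_0,x,\mu,y)$ in $u\in U$.

\noindent(\textbf{C0}) $g_0$ is convex, and $H_0$ is convex in $(x_0,x,\mu,u_0)$ for every $(t,p_0,p,u)$.

\noindent(\textbf{C}) $g$ is convex in $x$, and $H$ is convex in $(x,u)$.

\subsection{The limiting system}
Let $W$ be the noise of a representative minor player. A bar over a process at time $t$ denotes conditional expectation given $\cF^0_t$. The limiting system of \cite{CarmonaZhu} has the forward equations
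\begin{equation}\label{fo:forward}
\begin{cases}
dX^0_t=b_0(t,X^0_t,\mu_t,\alpha^0_t)dt+\sigma_0dW^0_t,\\
dX_t=b(t,X_t,\mu_t,X^0_t,\alpha_t)dt+\sigma dW_t,\qquad \mu_t=\cL(X_t|\cF^0_t),
\end{cases}
\end{equation}
with the initial states of \eqref{fo:finite} and the controls
$$\alpha^0_t=\hat u^0(t,X^0_t,\mu_t,\bar P^0_t),\qquad \alpha_t=\hat u(t,X^0_t,X_t,\mu_t,Y_t).$$
The backward equations are
\begin{equation}\label{fo:backward}
\begin{cases}
dP^0_t=-\partial_{x_0}H_0(t,\Theta_t)dt+dM^0_t,\\
dP_t=-\big(\partial_xH_0(t,\Theta_t)+\tilde\EE[\partial_\mu H_0(t,\tilde\Theta_t)(X_t)]\big)dt+dM_t,\\
dY_t=-\partial_xH(t,X^0_t,X_t,\mu_t,Y_t,\alpha_t)dt+dM'_t,
\end{cases}
\end{equation}
with
$$P^0_T=\partial_{x_0}g_0(X^0_T,\mu_T),\quad P_T=\partial_\mu g_0(X^0_T,\mu_T)(X_T),\quad Y_T=\partial_xg(X_T,\mu_T,X^0_T).$$
Here $\Theta_t=(X^0_t,X_t,\mu_t,P^0_t,P_t,\alpha^0_t,\alpha_t)$, and $\tilde\EE$ integrates $\tilde\Theta_t$ against $\cL(\Theta_t|\cF^0_t)$. The martingales $M^0,M,M'$ are square integrable stochastic integrals with respect to $(W^0,W)$. Solutions are adapted to $(W^0,W)$ and have square integrable suprema. We have omitted one adjoint equation which does not affect the others.

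\smallskip
\noindent(\textbf{A7}) The system has a solution, and $Y_t=\theta(t,X^0_t,X_t)$ for an $\FF^0$-progressive random field $\theta$ which is uniformly Lipschitz in space.

\noindent(\textbf{A8}) The $\FF^0$-progressive feedback functions
$$\phi^0_t(x_0)=\hat u^0(t,x_0,\mu_t,\bar P^0_t),\qquad \phi_t(x_0,x)=\hat u(t,x_0,x,\mu_t,\theta(t,x_0,x))$$
are Lipschitz, uniformly in $(t,\omega)$, and their values at the origin are in $L^2(dt\otimes\PP)$.

\begin{remark}\label{re:hypotheses}
We ask for less than \cite{CarmonaZhu} in (C), and we do not need uniqueness in (A7). We have also written out what is used there without being printed.

(a) Assumption (A8) is printed for $\phi^0$ only, but the original proof invokes the Lipschitz constant of $\phi$ as well. Without it the theorem is false, see Section \ref{se:example}.

(b) The bound (A3) for $(f,g)$ is printed with $x_0$ frozen, but the proof compares these costs at different positions of the major player. Likewise $M_2$ is printed without the square root and estimated with it.

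(c) Integrability in $t$ and differentiability of $(f_0,g_0)$ are needed to define the costs and \eqref{fo:backward}.
\end{remark}

By (A1) and (A8), $X^0$ solves a Lipschitz equation with $\FF^0$-progressive coefficients, so $X^0$ and $\alpha^0$ are $\FF^0$-progressive. The processes $X,Y,\alpha$ are measurable functions of $(W^0,W)$. Substituting $W^i$ for $W$ gives copies $X^i$, $Y^i$ and $\alpha^i_t=\phi_t(X^0_t,X^i_t)$, which solve the same equations driven by $(W^0,W^i)$. Given $\cF^0_t$, the variables $X^i_t$, $i\ge1$, are independent with law $\mu_t$.

From now on $\epsilon_N=N^{-1/(d+4)}$. Constants $C$ may depend upon the data and the limiting solution, but not upon $N$, $t$, the player or the controls.

\section{The Limiting Control Problems}
\label{se:limit}

\subsection{Structure of the drifts}
\begin{lemma}\label{le:affine}
There are bounded matrix functions $A_0,F_0,A,F,G$ of time, and functions $\beta_0,\beta$ which are uniformly Lipschitz in the control, such that
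\begin{align*}
b_0(t,x_0,\mu,u_0)&=A_0x_0+F_0\bar\mu+\beta_0(t,u_0),\\
b(t,x,\mu,x_0,u)&=Ax+F\bar\mu+Gx_0+\beta(t,u).
\end{align*}
\end{lemma}

\begin{proof}
Apply (C0) at $\pm n(p_0,p)$, divide by $n$ and let $n\to\infty$. Both functions $\pm(\langle p_0,b_0\rangle+\langle p,b\rangle)$ are convex, so the lifts of $b_0$ and $b$ are affine in $(x_0,x,\chi)$. Changing the control adds an affine function which is bounded by (A1), hence constant. Finally, the linear part $\Lambda$ in $\chi$ of either lift is continuous and depends only upon the law of $\chi$. If $\chi_1,\chi_2,\dots$ are independent with law $\mu$, then
$$\Lambda\chi_1=\Lambda\Big(\frac{\chi_1+\dots+\chi_n}{n}\Big)\longrightarrow\Lambda\bar\mu .$$
The bounds follow from (A1).
\end{proof}

\subsection{Best responses}
To controls $u^0$ and $u^i$ we attach the solutions $(\xi^0,\xi)$ and $\zeta^i$, started from zero, of the linear ordinary differential equations
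\begin{align}
\frac{d}{dt}\begin{pmatrix}\xi^0_t\\ \xi_t\end{pmatrix}
&=\mathbb A\begin{pmatrix}\xi^0_t\\ \xi_t\end{pmatrix}
+\begin{pmatrix}\beta_0(t,u^0_t)-\beta_0(t,\alpha^0_t)\\0\end{pmatrix},
\qquad \mathbb A=\begin{pmatrix}A_0&F_0\\G&A+F\end{pmatrix},\label{fo:xi}\\
\dot\zeta^i_t&=A\zeta^i_t+\beta(t,u^i_t)-\beta(t,\alpha^i_t).\label{fo:zeta}
\end{align}
In the limit, the major player moves itself by $\xi^0$ and the whole population by $\xi$, while minor player $i$ only moves itself, by $\zeta^i$. Accordingly we define
\begin{align*}
K^0(u^0)&=\EE\Big[\int_0^Tf_0(t,X^0_t+\xi^0_t,\mu_t\oplus\xi_t,u^0_t)dt+g_0(X^0_T+\xi^0_T,\mu_T\oplus\xi_T)\Big],\\
K^i(u^i)&=\EE\Big[\int_0^Tf(t,X^i_t+\zeta^i_t,\mu_t,X^0_t,u^i_t)dt+g(X^i_T+\zeta^i_T,\mu_T,X^0_T)\Big].
\end{align*}

\begin{proposition}\label{pr:optimal}
For $0\le j\le N$ and every control $v$ of player $j$, we have $K^j(v)\ge K^j(\alpha^j)$.
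\end{proposition}

\begin{proof}
With $\eta=(\xi^0,\xi)$ if $j=0$ and $\eta=\zeta^j$ otherwise, the definitions take the form
$$K^j(v)=\EE\Big[\int_0^TR_t(\eta_t,v_t)dt+\gamma(\eta_T)\Big],\qquad \dot\eta_t=L_t\eta_t+\lambda_t(v_t)-\lambda_t(\alpha^j_t).$$
Let $p=(\bar P^0,\bar P)$ if $j=0$ and $p=Y^j$ otherwise, and set
$$h_t(y,a)=R_t(y,a)+\langle p_t,L_ty+\lambda_t(a)\rangle,\qquad \ell_t=\partial_yh_t(0,\alpha^j_t).$$
By Lemma \ref{le:affine}, up to a term free of $(y,a)$, the function $h_t$ equals
$$H_0(t,X^0_t+y_0,y_1,\mu_t\oplus y_1,\bar P^0_t,\bar P_t,a,u)\quad\text{or}\quad H(t,X^0_t,X^j_t+y,\mu_t,Y^j_t,a),$$
where in the first case $y=(y_0,y_1)$ and $u\in U$ is arbitrary. So $h_t$ is convex, as is $\gamma$, and $\alpha^j_t$ minimizes $h_t(0,\cdot)$. For $s>0$ this gives
$$(1+s)h_t(0,\alpha^j_t)\le(1+s)h_t\Big(0,\frac{\alpha^j_t+sa}{1+s}\Big)\le h_t(-sy,\alpha^j_t)+s\,h_t(y,a).$$
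Subtracting $h_t(0,\alpha^j_t)$, dividing by $s$ and letting $s\downarrow0$, we obtain the tangent inequality $h_t(y,a)-h_t(0,\alpha^j_t)\ge\langle\ell_t,y\rangle$. Therefore
\begin{equation}\label{fo:tangent}
K^j(v)-K^j(\alpha^j)\ge\EE\Big[\langle\partial\gamma(0),\eta_T\rangle+\int_0^T\big(\langle\ell_t,\eta_t\rangle-\langle p_t,\dot\eta_t\rangle\big)dt\Big],
\end{equation}
where $\ell$ and $\partial\gamma(0)$ are square integrable by (A3).

We claim that
\begin{equation}\label{fo:adjoint}
p_t=\EE\Big[\partial\gamma(0)+\int_t^T\ell_sds\,\Big|\,\cF_t\Big].
\end{equation}
For $j\ge1$ this is the equation of $Y^j$. For $j=0$, the first two drivers in \eqref{fo:backward} are
$$A_0^\dagger P^0_s+G^\dagger P_s+\partial_{x_0}f_0\quad\text{and}\quad A^\dagger P_s+F_0^\dagger\bar P^0_s+F^\dagger\bar P_s+\partial_\mu f_0(X_s),$$
with $f_0$ differentiated at $(s,X^0_s,\mu_s,\alpha^0_s)$. The conditional expectation of this pair given $\cF^0_s$ is $\mathbb A^\dagger p_s+(\partial_{x_0}f_0,\int\partial_\mu f_0\,d\mu_s)=\ell_s$, and similarly $p_T=\partial\gamma(0)$. The tower property gives \eqref{fo:adjoint} with $\cF^0_t$ in place of $\cF_t$. The variable being conditioned depends only upon $W^0$, so adding the independent noises $W^1,\dots,W^N$ changes nothing.

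Since $\dot\eta$ is adapted and $\eta_0=0$, \eqref{fo:adjoint} and Fubini's theorem show that the right side of \eqref{fo:tangent} is zero.
\end{proof}

\section{Superposition and $\epsilon$-Nash Equilibrium}
\label{se:approximate}

We write $u[j\to v]$ for the profile $u$ with its $j$-th control replaced by $v$. As in \cite{CarmonaZhu}, equilibria are in open loop: the other control processes do not change.

\begin{definition}
Let $\cA^\kappa_0$ be the set of $\FF^0$-progressive controls $v$ of the major player with $\EE\int_0^T|v_t|^{d+5}dt\le\kappa$. For $i\ge1$, let $\cA^\kappa_i$ be the set of controls of player $i$ with $\EE\int_0^T|v_t|^2dt\le\kappa$. A profile $u$ is an $\epsilon$-Nash equilibrium in $\prod_{j=0}^N\cA^\kappa_j$ if $J^{j,N}(u)\le J^{j,N}(u[j\to v])+\epsilon$ for all $j$ and all $v\in\cA^\kappa_j$.
\end{definition}

We need the following estimate, proved in Section \ref{se:sampling}.

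\begin{lemma}\label{le:sampling}
For all $t\in[0,T]$, $\big\|W_2\big(\frac1N\sum_{i=1}^N\delta_{X^i_t},\mu_t\big)\big\|\le C\epsilon_N$.
\end{lemma}

With the feedback functions $\phi^0$ and $\phi$ inserted, \eqref{fo:finite} is a Lipschitz system. Its solution defines the profile $\hat u^N$ by
$$\hat u^{0,N}_t=\phi^0_t(X^{0,N}_t),\qquad \hat u^{i,N}_t=\phi_t(X^{0,N}_t,X^{i,N}_t),\quad 1\le i\le N.$$
The last assertion below is Theorem 4.1 of \cite{CarmonaZhu}.

\begin{theorem}\label{th:main}
Under the assumptions of Section \ref{se:prelim}, there is a constant $C$ such that for all $N\ge1$, all $0\le j\le N$ and every control $v$ of player $j$,
\begin{equation}\label{fo:main}
J^{j,N}(\hat u^N)\le J^{j,N}(\hat u^N[j\to v])+C\Big(1+\EE\int_0^T|v_t|^2dt\Big)N^{-1/(d+4)}.
\end{equation}
In particular, $\hat u^N$ is a $\rho(\kappa)\epsilon_N$-Nash equilibrium in $\prod_{j=0}^N\cA^\kappa_j$ for every $\kappa$, with $\rho(\kappa)=C(1+T+\kappa)$.
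\end{theorem}

\begin{proof}
\emph{Step 1: the states under an arbitrary profile $u$.} Take $\xi^0,\xi,\zeta^i$ from \eqref{fo:xi} and \eqref{fo:zeta}. Let $\nu_t=\frac1N\sum_{i=1}^N\delta_{X^i_t+\zeta^i_t}$, and let $(e^0,e)$ be the solution, started from zero, of
$$\frac{d}{dt}\begin{pmatrix}e^0_t\\ e_t\end{pmatrix}=\mathbb A\begin{pmatrix}e^0_t\\ e_t\end{pmatrix}+\begin{pmatrix}F_0\\F\end{pmatrix}(\bar\nu_t-\bar\mu_t).$$
Then the solution of \eqref{fo:finite} is
\begin{equation}\label{fo:superposition}
X^{0,N}=X^0+\xi^0+e^0,\qquad X^{i,N}=X^i+\zeta^i+\xi+e,\qquad \mu^N=\nu\oplus(\xi+e).
\end{equation}
Indeed, the proposed minor states have empirical mean $\bar\mu+(\bar\nu-\bar\mu)+\xi+e$. By Lemma \ref{le:affine}, the equations of the summands therefore add up to \eqref{fo:finite}.

Set $D_j(t)^2=\EE\int_0^t|u^j_s-\alpha^j_s|^2ds$ and $D(t)^2=\frac1N\sum_{i=1}^ND_i(t)^2$. Our linear equations have bounded coefficients, so
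\begin{equation}\label{fo:shifts}
\|\xi^0_t\|+\|\xi_t\|\le CD_0(t),\qquad \|\zeta^i_t\|\le CD_i(t).
\end{equation}
Moving the atoms $X^i_t$ by $\zeta^i_t$ costs at most $(\frac1N\sum_i|\zeta^i_t|^2)^{1/2}$ in $W_2$, and we have $|\bar\nu_t-\bar\mu_t|\le W_2(\nu_t,\mu_t)$. Lemma \ref{le:sampling} thus gives
\begin{equation}\label{fo:error}
\|W_2(\nu_t,\mu_t)\|+\|e^0_t\|+\|e_t\|\le C\big(\epsilon_N+D(t)\big).
\end{equation}

\emph{Step 2: the feedback profile.} Take $u=\hat u^N$ and let $D^*=\max_jD_j$, which is finite. Step 1 yields $\|X^{j,N}_t-X^j_t\|\le C(\epsilon_N+D^*(t))$ for all $j$. By (A8), $D^*(t)^2\le C\int_0^t(\epsilon_N^2+D^*(s)^2)ds$, and Gronwall's lemma gives
\begin{equation}\label{fo:feedback}
\max_{0\le j\le N}\EE\int_0^T|\hat u^{j,N}_t-\alpha^j_t|^2dt\le C\epsilon_N^2 .
\end{equation}

\emph{Step 3: the costs.} We measure the arguments of running costs in $L^2(dt\otimes\PP)$ and those of terminal costs in $L^2(\PP)$. By (A3) and the Cauchy-Schwarz inequality, moving arguments of size $S$ by a distance $r$ changes the expected cost by at most $C(1+S+r)r$.

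By \eqref{fo:feedback} and Step 1, the arguments in $J^{j,N}(\hat u^N)$ are within $C\epsilon_N$ of those in $K^j(\alpha^j)$. Hence
\begin{equation}\label{fo:upper}
J^{j,N}(\hat u^N)\le K^j(\alpha^j)+C\epsilon_N .
\end{equation}
Now take $u=\hat u^N[j\to v]$ and put $V^2=1+\EE\int_0^T|v_t|^2dt$. Then $D_j\le CV$, and $D_i\le C\epsilon_N$ for $i\ne j$, so $D\le C\epsilon_N+CVN^{-1/2}\le CV\epsilon_N$. If $j=0$, \eqref{fo:superposition} and \eqref{fo:error} show that the arguments in $J^{j,N}(u)$ are within $CV\epsilon_N$ of those in $K^j(v)$. The same holds if $j\ge1$, because then $\|\xi^0_t\|+\|\xi_t\|\le C\epsilon_N$. By \eqref{fo:shifts}, the arguments in $K^j(v)$ have size at most $CV$. Hence
\begin{equation}\label{fo:lower}
K^j(v)\le J^{j,N}(\hat u^N[j\to v])+CV^2\epsilon_N .
\end{equation}
Proposition \ref{pr:optimal} joins \eqref{fo:upper} to \eqref{fo:lower} and proves \eqref{fo:main}. The last assertion follows from $|v|^2\le1+|v|^{d+5}$.
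\end{proof}

\begin{remark}
The control $\hat u^{0,N}$ is in general not $\FF^0$-progressive, although \cite{CarmonaZhu} requires this of admissible controls of the major player. Step 3 uses nothing about $\hat u^N$ except \eqref{fo:feedback}. So the theorem also holds for the profile $(\alpha^0,\dots,\alpha^N)$, which meets that requirement.
\end{remark}

\section{A Concrete Example}
\label{se:example}

This section only serves to justify Remark \ref{re:hypotheses}(a). Take $T=1$, $d_0=1$, $d=2$, $U_0=\RR$, $U=[-1,1]$, zero initial states, and
\begin{gather*}
b_0=\textstyle\int x_2\,\mu(dx),\quad \sigma_0=0,\quad f_0=u_0^2,\quad g_0=0,\\
b=(u,0)^\dagger,\quad\sigma=(0,1)^\dagger,\quad f=u^{10}/10,\quad g=x_1^2 .
\end{gather*}
Then $\hat u^0=0$ and $\hat u=-\tau(y_1)$, where $\tau(y)=\operatorname{sgn}(y)\min(|y|^{1/9},1)$. In the limiting system $X^0$, $P^0$ and $P$ vanish, and $Y$ is a martingale with terminal value $(2X_{T,1},0)$. Since $2\EE[X_{T,1}^2]=-\EE\int_0^1Y_{t,1}\tau(Y_{t,1})dt\le0$, the unique solution has $Y=0$ and $X=(0,W)$. The field $\theta(t,x_0,x)=(x_0,0)$ satisfies (A7), and all the assumptions hold except that $\phi_t(x_0,x)=-\tau(x_0)$ is not Lipschitz.

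In the finite game $X^{0,N}=N^{-1/2}I$, where $I$ is the time integral of a standard Wiener process. By dominated convergence, the terminal cost of a minor player who uses $\phi$ is
$$\EE\Big(\int_0^1\tau(N^{-1/2}I_t)dt\Big)^2\sim N^{-1/9}\,\EE\Big(\int_0^1\operatorname{sgn}(I_t)|I_t|^{1/9}dt\Big)^2,$$
and the last expectation is positive. The zero control costs nothing, so the gain from deviating is not $O(N^{-1/6})$.

\section{The Sampling Estimate}
\label{se:sampling}

\begin{proof}[Proof of Lemma \ref{le:sampling}]
The processes $X^1$ and $X^2$ solve the same Lipschitz equation with different additive noises. Gronwall's lemma gives, path by path,
\begin{equation}\label{fo:spread}
|X^1_t-X^2_t|\le C\sup_{s\le T}|W^1_s-W^2_s|.
\end{equation}
The right side is independent of $W^0$ and has moments of all orders. By Jensen's inequality, almost surely,
$$\int|x-\bar\mu_t|^{d+5}\mu_t(dx)\le\EE\big[|X^1_t-X^2_t|^{d+5}\,\big|\,\cF^0_t\big]\le C.$$

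From here on we work conditionally on $\cF^0_t$. As $W_2$ is invariant under a common translation, we may assume that $\bar\mu_t=0$. For $0<h\le1$ and $q\in h\mathbb Z^d$, let $m_q$ and $m^N_q$ be the masses given to the cube $q+[0,h)^d$ by $\mu_t$ and by the empirical measure. The binomial variance gives $\EE|m^N_q-m_q|\le(m_q/N)^{1/2}$.

Collapsing each cube to its corner $q$ moves either measure by at most $h\sqrt d$ in $W_2$. To couple the collapsed measures, leave the mass $\min(m_q,m^N_q)$ at $q$ and match the rest arbitrarily. Since $|q-q'|^2\le2|q|^2+2|q'|^2$, the quadratic cost is at most $2\sum_q|q|^2|m^N_q-m_q|$. Thus
$$\EE\,W_2^2\Big(\frac1N\sum_{i=1}^N\delta_{X^i_t},\mu_t\Big)\le Ch^2+CN^{-1/2}\sum_q|q|^2\sqrt{m_q}.$$
By the Cauchy-Schwarz inequality, the last sum is at most
$$\Big(\sum_q(1+|q|)^{d+5}m_q\Big)^{1/2}\Big(\sum_q(1+|q|)^{-d-1}\Big)^{1/2}\le Ch^{-d/2}.$$
For $h=\epsilon_N$ we have $N^{-1/2}h^{-d/2}=h^2$. The constants are deterministic, so taking expectations finishes the proof.
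\end{proof}

\section{Appendix: Drifts Which Are Only Lipschitz}
\label{se:appendix}

The argument of \cite{CarmonaZhu} uses convexity only for optimality in the limit. We record that the approximation step survives, again without moment conditions on deviations, if optimality is known by other means.

Assume (A1)--(A3) and (A5). Let \eqref{fo:forward} hold with $\alpha^0_t=\phi^0_t(X^0_t)$ and $\alpha_t=\phi_t(X^0_t,X_t)$, for any feedback functions with the properties listed in (A8). To a control $v$ of player $j$ we attach a response $(\tilde X^0,\dots,\tilde X^N,\tilde\mu)$, as in the limiting game of \cite{CarmonaZhu}. If $j\ge1$, we solve the equation of $X^j$ with the control $v$, and leave $\mu$ and the other states unchanged. If $j=0$, we take $v$ to be $\FF^0$-progressive and suppose given a square integrable solution of \eqref{fo:forward} with the control processes $(v,\alpha)$, of which we form copies as before. Let $K^j(v)$ now denote the cost of player $j$ along the response.

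\begin{proposition}
With $V^2=1+\EE\int_0^T|v_t|^2dt$, we have
$$J^{j,N}(\hat u^N)-J^{j,N}(\hat u^N[j\to v])\le K^j(\alpha^j)-K^j(v)+CV^2\epsilon_N .$$
\end{proposition}

\begin{proof}
Gronwall's lemma gives $\|\tilde X^i_t\|\le CV$ for all $i$. Moreover
$$\Big\|W_2\Big(\frac1N\sum_{i=1}^N\delta_{\tilde X^i_t},\tilde\mu_t\Big)\Big\|\le CV\epsilon_N .$$
For $j\ge1$, this holds because only one atom in Lemma \ref{le:sampling} has moved. For $j=0$, we have $|\alpha^1_t-\alpha^2_t|\le C|X^1_t-X^2_t|$, so $\tilde X^1-\tilde X^2$ also satisfies \eqref{fo:spread} and the proof of the lemma applies.

For any profile $u$, let $m(t)=\max_{0\le i\le N}\|X^{i,N}_t-\tilde X^i_t\|$. Then $\|W_2(\mu^N_t,\tilde\mu_t)\|\le m(t)+CV\epsilon_N$. Writing $a=(\alpha^0,\dots,\alpha^N)[j\to v]$, we get from (A1) and Gronwall's lemma
$$m(t)^2\le CV^2\epsilon_N^2+C\max_{0\le i\le N}\EE\int_0^t|u^i_s-a^i_s|^2ds .$$
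For $v=\alpha^j$ and $u=\hat u^N$, this yields \eqref{fo:feedback} as in Step 2, and then $m\le C\epsilon_N$. For general $v$ and $u=\hat u^N[j\to v]$, it therefore yields $m\le CV\epsilon_N$. The cost estimate at the start of Step 3 now gives \eqref{fo:upper} and \eqref{fo:lower}.
\end{proof}

\end{document}
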